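\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\Ab}{\bar A}

\title[Finite GK dimension and bijectivity of the antipode]{A Hopf algebra of finite Gelfand--Kirillov dimension has bijective antipode}
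\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two criteria for the bijectivity of the antipode of a Hopf algebra over any field. First, an injective antipode is bijective as soon as the strong rank condition holds on one side. This extends Sciandra's theorem on Hopf algebras of finite uniform dimension. Second, the antipode is bijective whenever all finitely generated subalgebras have finite Gelfand--Kirillov dimension, with no further hypothesis. This covers every Hopf algebra satisfying a polynomial identity. Hopf algebras of the second kind are also locally affine, which answers a question of Goodearl and Zhang. The first criterion comes from solving linear systems inside the image of the antipode. It reduces the second to the case of an affine Hopf algebra with surjective antipode, where injectivity follows from two opposite estimates for comodule multiplicities.
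\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The antipode of a Hopf algebra can be injective without being surjective \cite{Ta71}, and surjective without being injective \cite{Sch00}. Finiteness conditions on the underlying algebra are expected to exclude both phenomena. Skryabin showed that the antipode of a weakly finite Hopf algebra is injective, and conjectured that it is bijective in the noetherian case \cite{Sk06}. Sciandra recently proved this conjecture, under the weaker assumption of finite uniform dimension on one side \cite[Theorem 6.1]{Sc26}.

That theorem has since been extended to certain braided Hopf algebras of finite uniform dimension \cite{CDX26}. It has also been used to show that noetherian Hopf algebras of subexponential growth are affine \cite[Corollary 0.3]{HTWZ26}. Homological criteria for bijectivity appear in \cite{LOWY18,WZ26}. Less is known under a growth condition alone. Hopf \emph{domains} of finite Gelfand--Kirillov (GK) dimension have bijective antipode by Skryabin's work, as recorded in the introduction of \cite{GZ17}. However, an algebra of finite GK dimension may have infinite uniform dimension, and it need not be weakly finite, as $k\langle x,y\rangle/(xy-1)$ shows. For general Hopf algebras of finite GK dimension, we know of no earlier proof of either injectivity or surjectivity.

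Our main result is Theorem \ref{thm:main}, which has two parts. The first says that an injective antipode is bijective if the Hopf algebra satisfies the left or the right strong rank condition. Finite uniform dimension implies both hypotheses, so this contains Sciandra's theorem. The second says that the antipode is bijective whenever every affine subalgebra has finite GK dimension. Here no chain condition, weak finiteness or injectivity is assumed. Consequently, all Hopf algebras of finite GK dimension and all PI Hopf algebras have bijective antipode. We also show that each finite subset of such a Hopf algebra lies in an affine Hopf subalgebra. Goodearl and Zhang asked this for Hopf domains of finite GK dimension \cite[Question 0.4 (2)]{GZ17}. For subexponential growth we prove that injectivity implies bijectivity, but injectivity itself remains open; see Remark \ref{rem:open}.

The proof of the first part follows the two-denominator scheme of \cite{Sc26}, with essential submodules replaced by a statement on linear systems (Proposition \ref{prop:systems}). The second part needs a different method. We first reduce to an affine Hopf algebra $A$ with $S(A)=A$ (Proposition \ref{prop:reduction}). We then consider the largest normalized multiplicity with which a comodule over $A/\ker S$ maps into a filtration piece of $A$. If $\ker S\neq0$, these multiplicities are unbounded (Proposition \ref{prop:unbounded}). Polynomial growth and the surjectivity of $S$ force them to be bounded (Proposition \ref{prop:bounded}).

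\section{Preliminaries}

We fix notation and collect the facts used later. Everything is over an arbitrary field $k$, and $S$ denotes the antipode of the Hopf algebra at hand. We use Sweedler notation; see \cite{Mo93,Ra12} for background. An algebra is \emph{affine} if it is finitely generated, and $k\langle V\rangle$ is the subalgebra generated by $V$. A \emph{Hopf subalgebra} is a subbialgebra $A$ with $S(A)\subseteq A$; equality is not part of the definition. A Hopf algebra is \emph{locally affine} if each finite subset lies in an affine Hopf subalgebra.

Let $H$ be a Hopf algebra. Since $S$ reverses both product and coproduct, $S^n(H)$ is a Hopf subalgebra and $\ker S^n$ is a Hopf ideal for every $n$. The bialgebra $H^{\op,\cop}$ has antipode $S$. If $S$ is bijective, then $H^{\cop}$ has antipode $S^{-1}$. Finite subsets of $H$ lie in finite-dimensional subcoalgebras. A nonzero right coideal, that is, a subspace $0\neq L\subseteq H$ with $\Delta(L)\subseteq L\otimes H$, contains an element of counit $1$.

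Comodules are right comodules. If $V$ is an $H$-comodule with basis $v_1,\dots,v_d$ and coaction $\rho(v_j)=\sum_i v_i\otimes u_{ij}$, we call $U=(u_{ij})$ its \emph{coefficient matrix}. Applying $S$ entrywise, we have
\begin{equation}\label{eq:matrix}
\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj},\qquad \eps(u_{ij})=\delta_{ij},\qquad U\,S(U)=S(U)\,U=I_d .
\end{equation}
Thus each row of $U$ defines a colinear map $V\to H$, $v_j\mapsto u_{ij}$. If $V$ is a subcoalgebra of $H$, the entries of $U$ span $V$, since they lie in $V$ and $v_j=\sum_i\eps(v_i)u_{ij}$. The dual comodule $V^*$ has coefficient matrix $S(U)^t$ in the dual basis. By \eqref{eq:matrix}, the coevaluation $k\to V\otimes V^*$, $1\mapsto\sum_j v_j\otimes v_j^*$, is colinear.

\begin{definition}[{see \cite[\S1]{Lam99}}]
A nonzero ring $R$ satisfies the \emph{left strong rank condition} if there is no injective map of left modules $R^m\to R^n$ with $m>n$. Equivalently, for every $X\in\Mat_{m\times n}(R)$ with $m>n$ there is a nonzero row $x\in R^m$ with $xX=0$. The right condition is the left condition for $R^{\op}$. The ring $R$ is \emph{weakly finite} if every square matrix over $R$ with a one-sided inverse is invertible.
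\end{definition}

\begin{definition}[{see \cite{KL00}}]
An algebra has \emph{subexponential growth} if $(\dim F^r)^{1/r}\to1$ as $r\to\infty$, for every finite-dimensional subspace $F$ containing $1$. An affine algebra has \emph{finite GK dimension} if, for one (equivalently, every) such $F$ that generates it, there is $D>0$ with $\dim F^r\le r^D$ for all $r\ge2$.
\end{definition}

Subexponential growth passes to subalgebras and quotients. It holds when all affine subalgebras have finite GK dimension. The next lemma is standard.

\begin{lemma}\label{lem:rank}
Let $R$ be a nonzero algebra.
\begin{enumerate}
\item If $R$ has finite left (respectively, right) uniform dimension, then it is weakly finite and satisfies the left (respectively, right) strong rank condition.
\item If $R$ has subexponential growth, then it satisfies both strong rank conditions.
\end{enumerate}
\end{lemma}

\begin{proof}
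(i). If $R$ has uniform dimension $d$ on the given side, then $R^n$ has uniform dimension $nd$. This excludes an embedding $R^m\to R^n$ with $m>n$. It also excludes an isomorphism $R^n\cong R^n\oplus P$ with $P\ne0$, which gives weak finiteness.

(ii). Suppose that $x\mapsto xX$ is injective, where $X\in\Mat_{m\times n}(R)$ and $m>n$. Let $F$ be spanned by $1$ and the entries of $X$. Then $m\dim F^r\le n\dim F^{r+1}$ for all $r$, which contradicts subexponential growth. The other side is symmetric.
\end{proof}

\begin{theorem}[Skryabin {\cite[Theorem A (i)]{Sk06}}]\label{thm:skryabin}
Every weakly finite Hopf algebra has injective antipode.
\end{theorem}

We also need the following elementary observation, for which we claim no novelty.

\begin{lemma}\label{lem:descent}
Let $R$ be a Hopf algebra and $B:=S(R)$. If the antipode of $B$ is bijective, then $R=B$.
\end{lemma}

\begin{proof}
The map $\varphi:=(S|_B)^{-1}\circ S:R\to B$ is a coalgebra map with $S\varphi=S$. Hence
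\[
\sum\varphi(x_{(1)})S(x_{(2)})=\sum\varphi(x)_{(1)}S\bigl(\varphi(x)_{(2)}\bigr)=\eps(x)1
\]
for $x\in R$. The only convolution inverse of $S$ is $\id_R$. So $\varphi=\id_R$, and $R\subseteq B$.
\end{proof}

\section{Linear systems and common denominators}

In this section we prove the first criterion. The starting point is that a linear system over a Hopf algebra can be rewritten, with extra unknowns, as a system over the image of the antipode. This is the linearization device behind Cramer's rule for rational closures \cite[Chapter 7]{Co85}.

\begin{proposition}\label{prop:systems}
Let $R$ be a Hopf algebra such that $B:=S(R)$ satisfies the left strong rank condition. For every $X\in\Mat_{m\times n}(R)$ with $m>n$, there is a nonzero row $x\in B^m$ with $xX=0$. In particular, $R$ satisfies the left strong rank condition.
\end{proposition}

\begin{proof}
Let $U$ be the coefficient matrix of a nonzero finite-dimensional subcoalgebra containing the entries of $X$. These entries are linear combinations of the entries of $U$. Hence $X$ is a finite sum of matrices $P_sUQ_s$, where $P_s$ and $Q_s$ have entries in $k$. Collecting the terms gives
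\[
X=PWQ,\qquad W=\operatorname{diag}(U,\dots,U)\in\Mat_\ell(R),
\]
with $P\in\Mat_{m\times\ell}(k)$ and $Q\in\Mat_{\ell\times n}(k)$. By \eqref{eq:matrix}, $W^{-1}=S(W)$ has entries in $B$. We therefore have a map of left $B$-modules
\[
B^m\oplus B^\ell\longrightarrow B^n\oplus B^\ell,\qquad (x,y)\longmapsto\bigl(yQ,\ xP-yW^{-1}\bigr).
\]
Since $m+\ell>n+\ell$, its kernel contains some $(x,y)\ne0$. Then $y=xPW$, so $x\neq0$ and $xX=yQ=0$.
\end{proof}

The next two statements adapt \cite[Proposition 3.2, Lemma 5.1 and Proposition 5.2]{Sc26}. The Hopf-algebraic computations are taken from there. What changes is the source of the nonzero denominators.

\begin{proposition}\label{prop:denominators}
Let $R$ be a Hopf algebra such that $B:=S(R)$ satisfies the left strong rank condition, and let $C\subseteq R$ be a nonzero finite-dimensional subcoalgebra. Then
\[
\mathcal L_C:=\{b\in B: bC\subseteq B\}
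\]
is a nonzero left ideal and a right coideal of $B$.
\end{proposition}

\begin{proof}
Clearly $\mathcal L_C$ is a left ideal. Let $c_1,\dots,c_n$ be a basis of $C$. The equations $bc_i-b_i=0$, for $1\le i\le n$, form a system of $n$ equations in the $n+1$ unknowns $b,b_1,\dots,b_n$. By Proposition \ref{prop:systems}, it has a nonzero solution in $B^{n+1}$. In this solution $b\ne0$, so $\mathcal L_C\neq0$.

Now let $b\in\mathcal L_C$, and write $\Delta(b)=\sum_i p_i\otimes q_i$ in $B\otimes B$ with the $q_i$ linearly independent. For $c\in C$ we have
\[
\sum_i p_ic\otimes q_i=\sum\Delta(bc_{(1)})\bigl(1\otimes S(c_{(2)})\bigr)\in B\otimes B .
\]
It follows that $p_ic\in B$ for every $i$. Thus all $p_i$ belong to $\mathcal L_C$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $R$ be a Hopf algebra with injective antipode such that $S(R)$ satisfies the left strong rank condition. If $0\ne L\subseteq R$ is a left ideal and a right coideal, then $L=R$.
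\end{lemma}

\begin{proof}
Take $a\in L$ with $\eps(a)=1$, and a finite-dimensional subcoalgebra $C$ containing $a$. Proposition \ref{prop:denominators} provides $b\in\mathcal L_C$ with $\eps(b)=1$. Then $ba\in L\cap S(R)$, so $ba=S(x)$ for some $x\in R$, and $\eps(x)=1$.

Let $p:R\to R/L$ be the quotient map of left $R$-modules. As $L$ is a right coideal,
\[
\sum p\bigl(S(x_{(2)})\bigr)\otimes S(x_{(1)})=(p\otimes\id)\Delta(ba)=0.
\]
Since $\id\otimes S$ is injective, we get $\sum p(S(x_{(2)}))\otimes x_{(1)}=0$. Letting the second factor act on the first gives $p(1)=p\bigl(\sum x_{(1)}S(x_{(2)})\bigr)=0$. So $1\in L$.
\end{proof}

\begin{proposition}\label{prop:surjective}
Let $H$ be a Hopf algebra with injective antipode. If $H$ satisfies the left or the right strong rank condition, then its antipode is bijective.
\end{proposition}

\begin{proof}
Replacing $H$ by $H^{\op,\cop}$ if necessary, we may assume the right condition. The algebra $K:=S(H)$ is isomorphic to $H^{\op}$, so it satisfies the left condition. By Proposition \ref{prop:systems}, $H$ satisfies the left condition as well. So does $S(K)=S^2(H)$, which is isomorphic to $H$.

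Let $C\subseteq H$ be a nonzero finite-dimensional subcoalgebra. By Proposition \ref{prop:denominators} for $R=H$, the space $\mathcal L_C$ is a nonzero left ideal and a right coideal of $K$. By Lemma \ref{lem:simple} for $R=K$, it contains $1$. This means that $C\subseteq K$. As $C$ was arbitrary, $K=H$.
\end{proof}

\section{Affine Hopf subalgebras and iterated antipode images}

Subexponential growth is inherited by subalgebras and quotients, so Proposition \ref{prop:surjective} can be applied to them. We use this to produce affine Hopf subalgebras. For a finite-dimensional subcoalgebra $C$ of a Hopf algebra $H$, we write
\[
H_C:=k\langle C+S(C)+S^2(C)+\cdots\rangle
\]
for the Hopf subalgebra generated by $C$.

\begin{proposition}\label{prop:affine}
Let $H$ be a Hopf algebra of subexponential growth with injective antipode, and let $C\subseteq H$ be a finite-dimensional subcoalgebra. Then $S(H_C)=H_C$, and
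\[
H_C=k\langle C+S(C)+\dots+S^e(C)\rangle
\]
for some $e\ge0$. In particular, $H$ is locally affine.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rank} (ii) and Proposition \ref{prop:surjective}, the antipodes of $H$ and of $H_C$ are bijective. Hence $C\subseteq S(H_C)$. As $C$ is finite-dimensional, there is $e\geq0$ with
\[
C\subseteq k\langle S(C)+\dots+S^{e+1}(C)\rangle .
\]
The right-hand side is $S(A)$, where $A$ is the subbialgebra $k\langle C+\dots+S^e(C)\rangle$. The other generators $S(C),\dots,S^e(C)$ of $A$ also lie in $S(A)$. Therefore $A\subseteq S(A)$, that is, $S^{-1}(A)\subseteq A$.

This says that $A^{\cop}$ is a Hopf subalgebra of $H^{\cop}$. It has subexponential growth, and its antipode $S^{-1}|_A$ is injective. Proposition \ref{prop:surjective} now gives $S^{-1}(A)=A$. So $A$ is stable under $S$, and $A=H_C$.
\end{proof}

When the antipode is not known to be injective, the same conclusion holds after applying a power of $S$.

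\begin{proposition}\label{prop:reduction}
Let $H$ be a Hopf algebra of subexponential growth, and let $C\subseteq H$ be a finite-dimensional subcoalgebra. For some $j\geq0$, the Hopf subalgebra $A:=S^j(H_C)$ is affine and satisfies $S(A)=A$. If the antipode of $A$ is injective, then $A=H_C$.
\end{proposition}

\begin{proof}
The union $I:=\bigcup_n\ker S^n$ is a Hopf ideal, and $H/I$ has injective antipode. Apply Proposition \ref{prop:affine} to $H/I$ and the image of $C$. We obtain $e\geq0$ such that $A_0:=k\langle C+\dots+S^e(C)\rangle$ satisfies
\[
C\subseteq S(A_0)+I,\qquad S^{e+1}(C)\subseteq A_0+I .
\]
The left-hand sides are finite-dimensional, so $I$ can be replaced here by $\ker S^j$ for some $j$. Put
\[
A:=S^j(A_0)=k\langle S^j(C)+\dots+S^{j+e}(C)\rangle .
\]
Applying $S^j$ to the two inclusions gives $S^j(C)\subseteq S(A)$ and $S^{j+e+1}(C)\subseteq A$. The first implies $A\subseteq S(A)$, and the second implies $S(A)\subseteq A$. Thus $S(A)=A$. In particular, $A$ contains $S^i(C)$ for all $i\ge j$, so $A=S^j(H_C)$.

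Suppose that the antipode of $A$ is injective, and hence bijective. Whenever $i\geq1$ and $S^i(H_C)=A$, Lemma \ref{lem:descent} gives $S^{i-1}(H_C)=A$. Descending from $i=j$, we conclude that $H_C=A$.
\end{proof}

\section{Comodule multiplicities and the kernel of the antipode}

It remains to study the Hopf algebras produced by Proposition \ref{prop:reduction}. Throughout this section, $A$ is an affine Hopf algebra with $S(A)=A$. Fix a finite-dimensional subcoalgebra $E$ that contains $1$ and generates $A$, and set
\[
F_n:=E^n,\qquad \gamma(n):=\dim F_n,\qquad \beta(n):=\dim S^2(F_n).
\]
The $F_n$ form an ascending chain of subcoalgebras with union $A$, starting at $F_0=k1$. Since $S$ is surjective, there is an integer $c\ge2$ such that $S(E)\subseteq F_c$ and $E\subseteq S^2(F_c)$. Taking products, we obtain for all $n$
\begin{equation}\label{eq:distortion}
S(F_n)\subseteq F_{cn},\qquad \gamma(n)\le\beta(cn).
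\end{equation}

Let $\pi:A\to\Ab:=A/\ker S$ be the quotient map of Hopf algebras. Through $\pi$, every $A$-comodule is an $\Ab$-comodule; this applies in particular to $A$ and the $F_n$. For a finite-dimensional $\Ab$-comodule $X$, define
\[
h_N(X):=\dim\Hom^{\Ab}(X,F_N),\qquad h(X):=\dim\Hom^{\Ab}(X,A)=\sup_N h_N(X).
\]
By left exactness of $\Hom$, every subcomodule $X'\subseteq X$ satisfies
\begin{equation}\label{eq:subadditive}
h_N(X)\le h_N(X')+h_N(X/X'),
\end{equation}
and the same holds for $h$. The multiplicities that we shall estimate are
\[
g_N:=\sup_{X\ne0}\frac{h_N(X)}{\dim X}.
\]
The sequence $(g_N)$ is nondecreasing. We have $1\le g_N\le\gamma(N)$, where the lower bound comes from the trivial comodule.

Part (i) of the next lemma reflects the fact that the antipode is a monomorphism of Hopf algebras, which is due to Chirvasitu \cite{Ch10}.

\begin{lemma}\label{lem:counting}
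Let $X$ be a finite-dimensional $\Ab$-comodule. Let $Y$ be a finite-dimensional $A$-comodule whose coefficient matrix $W$ has entries in $F_s$.
\begin{enumerate}
\item $h(Y)\le\dim Y$.
\item $h_{N+s}(X\otimes Y)\ge h_N(X)\dim Y$.
\item If $W^t$ is invertible, then $h_{N+s}(Y\otimes X)\ge h_N(X)\dim Y$.
\item If $Y_0$ is a finite-dimensional $\Ab$-comodule generated by one element, then
\[
h_N(Y_0\otimes X)\le\gamma(N)\dim X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be the basis of $Y$ that gives $W=(w_{ij})$.

(i). If $\varphi:Y\to A$ is $\Ab$-colinear, then
\[
\sum\varphi(y_j)_{(1)}\otimes\pi\bigl(\varphi(y_j)_{(2)}\bigr)=\sum_i\varphi(y_i)\otimes\pi(w_{ij}).
\]
Since $S$ factors through $\pi$, we may replace $\pi$ by $S$ in this identity. Multiplying the two tensor factors then yields $\eps(\varphi(y_j))1=\sum_i\varphi(y_i)S(w_{ij})$. The matrix $S(W)$ is invertible, so $\varphi$ is determined by the $d$ scalars $\eps(\varphi(y_j))$.

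(ii). The rows of $W$ and the multiplication of $A$ are colinear maps. So each $d$-tuple $(\varphi_1,\dots,\varphi_d)$ in $\Hom^{\Ab}(X,F_N)$ defines an $\Ab$-colinear map
\[
X\otimes Y\longrightarrow F_{N+s},\qquad x\otimes y_j\longmapsto\sum_i\varphi_i(x)w_{ij}.
\]
If this map is zero, then $(\varphi_1(x),\dots,\varphi_d(x))W=0$ for all $x$. Since $W$ is invertible, all $\varphi_i$ vanish.

(iii). Use instead the map $y_j\otimes x\mapsto\sum_i w_{ij}\varphi_i(x)$. If it is zero, then $W^t$ annihilates the column $(\varphi_i(x))_i$ for all $x$, and again all $\varphi_i$ vanish.

(iv). Let $y_0$ generate $Y_0$, and let $(x_l)$ be a basis of $X$. For an $\Ab$-colinear map $\Phi:Y_0\otimes X\to F_N$, the map
\[
Y_0\longrightarrow F_N\otimes X^*,\qquad y\longmapsto\sum_l\Phi(y\otimes x_l)\otimes x_l^*
\]
is colinear, because the coevaluation of $X$ is. If $\Phi$ vanishes on $y_0\otimes X$, the kernel of this map is a subcomodule containing $y_0$, and so $\Phi=0$. Thus restriction to $y_0\otimes X$ embeds $\Hom^{\Ab}(Y_0\otimes X,F_N)$ in $\Hom_k(X,F_N)$.
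\end{proof}

A nonzero kernel of $S$ produces a square matrix with only a one-sided inverse, in accordance with Theorem \ref{thm:skryabin}. We use this matrix to obtain the lower estimate.

\begin{proposition}\label{prop:unbounded}
If $A$ has subexponential growth and $\ker S\neq0$, then the sequence $(g_N)$ is unbounded.
\end{proposition}

\begin{proof}
Choose $n\geq1$ with $X:=F_n\cap\ker S\neq0$, and put $a:=\dim X$. Extend a basis $v_1,\dots,v_a$ of $X$ to a basis of $F_n$. Write the coefficient matrix of $F_n$ in blocks as
\[
U=(u_{ij})=\begin{pmatrix}P&Q\\R&T\end{pmatrix},\qquad P\in\Mat_a(F_n).
\]
Since $S\otimes S$ kills $\Delta(X)$, we have $\Delta(X)\subseteq X\otimes F_n+F_n\otimes X$. Hence the entries of $R$ lie in $\ker S$, and $X$ is an $\Ab$-subcomodule of $F_n$. The upper left block of $U\,S(U)=I$ now reads
\begin{equation}\label{eq:one-sided}
P\,S(P)=I_a .
\end{equation}
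Moreover $R\ne0$. Otherwise $X$ would be a nonzero right coideal contained in $\ker S\subseteq\ker\eps$.

Each row of $U$ restricts to an $\Ab$-colinear map $X\to F_n$. The $a$ maps given by the rows of $P$ are linearly independent even after composition with $\eps$. A nonzero row of $R$ gives a further nonzero map, whose composite with $\eps$ is zero. Therefore $h_n(X)\ge a+1$. By Lemma \ref{lem:counting} (ii),
\begin{equation}\label{eq:lower}
h(X\otimes F_r)\ge(a+1)\gamma(r)\qquad\text{for all }r.
\end{equation}

Suppose that $g_N\le g$ for all $N$. Then $h(Z)\le g\dim Z$ for every finite-dimensional $\Ab$-comodule $Z$. Let $e:=cn$ and $r\ge e$. Identify $\sum_j v_j\otimes y_j\in X\otimes F_r$ with the column $y=(y_j)_j$. The map
\[
\mu:X\otimes F_r\longrightarrow A^{\oplus a},\qquad y\longmapsto Py
\]
is $\Ab$-colinear, since its components are $v_j\otimes z\mapsto u_{ij}z$. By \eqref{eq:distortion}, the entries of $S(P)$ lie in $F_e$. So \eqref{eq:one-sided} shows that the image of $\mu$ contains $F_{r-e}^{\oplus a}$. Consider the chain of subcomodules
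\[
0\subseteq\ker\mu\subseteq\mu^{-1}\bigl(F_{r-e}^{\oplus a}\bigr)\subseteq X\otimes F_r .
\]
Its middle factor is isomorphic to $F_{r-e}^{\oplus a}$. The dimensions of the other two factors add up to $a(\gamma(r)-\gamma(r-e))$. By \eqref{eq:subadditive} and Lemma \ref{lem:counting} (i),
\[
h(X\otimes F_r)\le a\gamma(r-e)+ga\bigl(\gamma(r)-\gamma(r-e)\bigr).
\]
Comparing with \eqref{eq:lower}, we find $\gamma(r-e)\le ga(\gamma(r)-\gamma(r-e))$. Thus
\[
\gamma(r)\ge\Bigl(1+\frac1{ga}\Bigr)\gamma(r-e)\qquad\text{for all }r\ge e,
\]
which contradicts subexponential growth.
\end{proof}

For the upper estimate, we tensor an arbitrary comodule with the dual of a filtration piece. This dual has a large subcomodule generated by one element, to which Lemma \ref{lem:counting} (iv) applies.

\begin{lemma}\label{lem:inequality}
Let $N,r\geq1$ and $M:=N+cr$. Then
\begin{equation}\label{eq:key}
g_M\,\beta(r)\le\gamma(M)+(g_M-g_N)\,\gamma(r).
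\end{equation}
\end{lemma}

\begin{proof}
Let $U=(u_{ij})$ be the coefficient matrix of $F_r$ in a basis $(v_i)$, and let $Y:=F_r^*$ be the dual $A$-comodule. Its coefficient matrix $W=S(U)^t$ has entries in $F_{cr}$ by \eqref{eq:distortion}, and $W^t=S(U)$ is invertible.

The element $y_0:=\eps|_{F_r}=\sum_j\eps(v_j)v_j^*$ of $Y$ has coaction
\[
\rho(y_0)=\sum_{i,j}\eps(v_j)\,v_i^*\otimes S(u_{ji})=\sum_i v_i^*\otimes S(v_i).
\]
The $\Ab$-subcomodule $Y_0$ generated by $y_0$ consists of the elements $\sum_i\lambda(\pi S(v_i))v_i^*$, with $\lambda\in\Ab^*$. Since $\ker\pi=\ker S$, it follows that
\[
\dim Y_0=\dim\pi S(F_r)=\dim S^2(F_r)=\beta(r).
\]

Let $X\neq0$ be a finite-dimensional $\Ab$-comodule. Using Lemma \ref{lem:counting} (iii), then \eqref{eq:subadditive}, and then Lemma \ref{lem:counting} (iv) and the definition of $g_M$, we get
\begin{align*}
\gamma(r)\,h_N(X)&\le h_M(Y\otimes X)\\
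&\le h_M(Y_0\otimes X)+h_M\bigl((Y/Y_0)\otimes X\bigr)\\
&\le\gamma(M)\dim X+g_M\bigl(\gamma(r)-\beta(r)\bigr)\dim X .
\end{align*}
Divide by $\dim X$ and take the supremum over $X$. The result is $\gamma(r)g_N\le\gamma(M)+g_M(\gamma(r)-\beta(r))$, which is \eqref{eq:key}.
\end{proof}

We apply \eqref{eq:key} at scales where $\gamma$ and $g$ both grow slowly. These are found by the pigeonhole argument familiar from groups of polynomial growth.

\begin{proposition}\label{prop:bounded}
If $A$ has finite GK dimension, then the sequence $(g_N)$ is bounded. Consequently, the antipode of $A$ is bijective.
\end{proposition}

\begin{proof}
Write $g(N):=g_N$. Choose $D>0$ with $\gamma(n)\le n^D$ for $n\ge2$, and put $\kappa:=c^{4D}$. Let $f$ be either $\gamma$ or $g$, and let $s\ge1$. We claim that the set of integers $t\geq1$ with
\begin{equation}\label{eq:bad}
f(c^{t+s})>\kappa^s f(c^t)
\end{equation}
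has upper density at most $1/4$. Indeed, the numbers $x_t:=\log_c f(c^t)$ are nondecreasing and satisfy $0\le x_t\le Dt$. Hence
\[
\sum_{t=1}^T(x_{t+s}-x_t)\le s\,x_{T+s}\le sD(T+s).
\]
All terms are nonnegative, and each $t$ satisfying \eqref{eq:bad} contributes more than $4Ds$. So there are at most $(T+s)/4$ such $t\le T$, which proves the claim.

Now fix $s\ge2$ so large that $q:=c^{s-2}$ satisfies $1-\kappa^{-1/q}\le1/(2\kappa)$. By the claim, each of the three inequalities
\begin{equation}\label{eq:good}
\gamma(c^{t+1})\le\kappa\,\gamma(c^t),\qquad
\gamma(c^{t+s+1})\le\kappa^{s+1}\gamma(c^t),\qquad
g(c^{t+s+1})\le\kappa\, g(c^{t+s})
\end{equation}
fails on a set of $t$ of upper density at most $1/4$. Therefore all three hold for infinitely many $t$.

Take such a $t$, and set $r:=c^{t+1}$ and $N_i:=c^{t+s}+icr$ for $0\le i\le q$. Then $N_q=2c^{t+s}\le c^{t+s+1}$. By the third inequality in \eqref{eq:good}, some $i<q$ satisfies $g(N_{i+1})\le\kappa^{1/q}g(N_i)$. For $N:=N_i$ and $M:=N_{i+1}=N+cr$, this gives
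\[
g_M-g_N\le(1-\kappa^{-1/q})g_M\le\frac{g_M}{2\kappa}.
\]
By \eqref{eq:distortion}, $\gamma(c^t)\le\beta(r)$. So the first two inequalities in \eqref{eq:good} give
\[
\gamma(r)\le\kappa\,\beta(r),\qquad\gamma(M)\le\kappa^{s+1}\beta(r).
\]
Substituting these bounds in \eqref{eq:key} and dividing by $\beta(r)$, we obtain $g_M\le\kappa^{s+1}+g_M/2$. Thus $g_M\le2\kappa^{s+1}$. This bound does not depend on $t$, while $M\ge c^{t+s}$ can be taken arbitrarily large. As $(g_N)$ is nondecreasing, it is bounded.

Proposition \ref{prop:unbounded} now shows that $\ker S=0$. Since $S(A)=A$, the antipode is bijective.
\end{proof}

\section{The two bijectivity criteria}

We can now state the main theorem and derive its consequences.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra over an arbitrary field.
\begin{enumerate}
\item Suppose that $H$ satisfies the left or the right strong rank condition. If the antipode of $H$ is injective, for instance if $H$ is weakly finite, then it is bijective.
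\item Suppose that every affine subalgebra of $H$ has finite GK dimension. Then the antipode of $H$ is bijective, and $H$ is locally affine.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). This follows from Proposition \ref{prop:surjective} and Theorem \ref{thm:skryabin}.

(ii). Let $C\subseteq H$ be a finite-dimensional subcoalgebra. Since $H$ has subexponential growth, Proposition \ref{prop:reduction} gives $j$ such that $A=S^j(H_C)$ is affine with $S(A)=A$. By hypothesis $A$ has finite GK dimension, so its antipode is bijective by Proposition \ref{prop:bounded}. The last assertion of Proposition \ref{prop:reduction} then gives $H_C=A$.

Every finite subset of $H$ therefore lies in an affine Hopf subalgebra on which $S$ is bijective. Both conclusions follow.
\end{proof}

\begin{corollary}\label{cor:pi}
A Hopf algebra that has finite GK dimension, or that satisfies a polynomial identity, has bijective antipode and is locally affine. If it is finitely generated as a Hopf algebra, then it is finitely generated as an algebra.
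\end{corollary}

\begin{proof}
Affine PI algebras have finite GK dimension by a theorem of Berele \cite{Be82}; see also \cite[Chapter 10]{KL00}. So Theorem \ref{thm:main} (ii) applies in both cases. For the last assertion, note that an affine Hopf subalgebra containing a set of Hopf algebra generators is the whole Hopf algebra.
\end{proof}

\begin{corollary}\label{cor:subexp}
Let $H$ be a Hopf algebra of subexponential growth such that $\ker S^n=\ker S^{n+1}$ for some $n\geq0$. Then $S$ is bijective and $H$ is locally affine. The condition on the kernels holds if $H$ is weakly finite, or if $H$ satisfies the ascending chain condition on Hopf ideals.
\end{corollary}

\begin{proof}
The Hopf subalgebra $S^n(H)$ has injective antipode and subexponential growth. Its antipode is bijective by Lemma \ref{lem:rank} (ii) and Theorem \ref{thm:main} (i). Repeated use of Lemma \ref{lem:descent} gives $H=S^n(H)$, and Proposition \ref{prop:affine} shows that $H$ is locally affine. The last assertion follows from Theorem \ref{thm:skryabin} and the fact that the $\ker S^n$ are Hopf ideals.
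\end{proof}

\begin{remark}
By Lemma \ref{lem:rank} (i), Theorem \ref{thm:main} (i) contains \cite[Theorem 6.1]{Sc26}. Its hypothesis is strictly weaker than finite uniform dimension. For example, it holds for the group algebra of an infinite elementary abelian $2$-group in characteristic different from $2$, which has infinite uniform dimension. It also holds for all weakly finite Hopf algebras that are amenable as algebras, since amenability implies a strong rank condition \cite{LO24}. The rank hypothesis cannot be omitted, in view of Takeuchi's example \cite{Ta71}. In fact, a Hopf algebra whose antipode is injective but not surjective must fail both strong rank conditions, and must contain an affine subalgebra of exponential growth.
\end{remark}

\begin{remark}\label{rem:open}
We do not know whether injectivity can be dropped from Theorem \ref{thm:main} (i), even for Hopf algebras of subexponential growth. Polynomial growth was used only in Proposition \ref{prop:bounded}. By Propositions \ref{prop:reduction} and \ref{prop:bounded}, a counterexample of subexponential growth would contain an affine Hopf subalgebra of infinite GK dimension whose antipode is surjective and not injective.
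\end{remark}

\end{document}
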